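\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ap}{\mathbf{a}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fil}{\mathscr{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
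\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Taord}{\mathbf{Ta}^{\rm ord}}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Big Heegner points as limits of Heegner cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, independent proofs of Castella's two theorems on Howard's big
Heegner points: the comparison of their higher weight specializations with
Heegner cycles, and the explicit reciprocity law. The first follows from a
formula expressing the moments of a big Heegner point as limits of norms of
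classical Heegner cycles. The second follows from Coleman's power series for
the multiplicative group and termwise integration on one residue disc.
\end{abstract}

\subjclass[2010]{11G05 (Primary); 11G40 (Secondary)}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a newform $f\in S_{2r_0}(\Gamma_0(N))$, a prime $p\nmid 6N$, and an embedding
$\imath_p:\overline\Q\hookrightarrow\C_p$. We suppose throughout that $f$ is
ordinary at $\imath_p$, and that
\begin{equation}\label{res}
\text{the residual representation $\bar\rho_f$ is irreducible and $p$-distinguished.}\tag{res}
\end{equation}
Let $K$ be an imaginary quadratic field of discriminant $-D$ such that
\begin{equation}
\text{$\cO_K$ has an ideal $\mathfrak N$ with cyclic quotient of order $N$.}\tag{heeg}
\end{equation}
Let $\f=\sum\mathbf a_nq^n\in\I[[q]]$ be the Hida family of $f$, and $\T^\dagger$ its
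self-dual Galois representation. For each $m$ prime to $N$, Howard \cite{How}
built from CM points a class $\fX_m\in H^1(H_m,\T^\dagger)$ over the ring class
field $H_m$ of conductor $m$.

Let $\nu:\I\to\cO_\nu$ be an arithmetic prime with trivial nebentypus and weight
$2r\equiv 2r_0\pmod{2(p-1)}$. We require $\f_\nu$ to be the $p$-stabilization of a
newform $f_\nu$ of level $N$, which is automatic if $r>1$. The Heegner cycle of
conductor $m$ has an Abel--Jacobi image $\Phi_m\in H^1(H_m,T_{f_\nu}(r))$. With
$\alpha=\nu(\ap)$, put
\begin{equation}\label{stab}
\Phi_{m,\alpha}=
\begin{cases}
\Phi_m-\dfrac{p^{2r-2}}{\alpha}\,\Phi_{m/p}&\text{if $p\mid m$,}\\[2ex]
\dfrac1{u_m}\biggl(1-\dfrac{p^{r-1}}{\alpha}\displaystyle\sum_{\mathbf N\qq=p}\sigma_\qq
+\Bigl(\dfrac{-D}{p}\Bigr)\dfrac{p^{2r-2}}{\alpha^2}\biggr)\Phi_m&\text{if $p\nmid m$,}
\end{cases}
\end{equation}
where $u_m$ is half the number of units of the order $\cO_m=\Z+m\cO_K$.

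\begin{thmA}[Theorem~\ref{thm:A}]
There is an explicit $G_\Q$-equivariant injection
$\iota_\nu:\T^\dagger\otimes_{\I,\nu}\cO_\nu\to T_{f_\nu}(r)$, independent of $K$ and
bijective if $r>1$, such that
\[
\iota_\nu(\nu(\fX_m))=\Phi_{m,\alpha}\qquad\text{for all $m$ prime to $N$.}
\]
In particular, if $p$ splits in $K$, then $\fZ_0=\Cor_{H_1/K}\fX_1$ satisfies
\[
\iota_\nu(\nu(\fZ_0))=\frac1{u_1}\Bigl(1-\frac{p^{r-1}}{\alpha}\Bigr)^2\Cor_{H_1/K}\Phi_1 .
\]
\end{thmA}

This contains Castella's comparison theorem \cite[Thms.~A and 6.5]{Cas}; see
Corollary~\ref{cor:cas} for his normalization. He assumes in addition that $p$
splits, that $\bar\rho_f|_{G_K}$ is irreducible, and that $\bar\rho_f$ ramifies at
the primes dividing $(D,N)$. His proof compares two explicit reciprocity laws,
and then uses the nonvanishing of a $p$-adic $L$-function and Kolyvagin's method.
B\"uy\"ukboduk--Lei \cite{BL} follow a similar route for Coleman families.

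Proofs without $L$-functions are due to Disegni \cite{Dis},
Jetchev--Loeffler--Zerbes \cite{JLZ} and Ota \cite{Ota}; see \cite[\S1.2]{JLZ} for
an account of them. They treat more general classes, twisted by Hecke characters
of varying infinity type. For this, \cite{Dis} develops Hida theory for
$({\rm GL}_2\times{\rm GU}(1))/{\rm GL}_1$, while \cite{Ota} and \cite{JLZ} use
generalized Heegner cycles, the latter with overconvergent \'etale sheaves. The
idea that a congruence between CM tensors, read through a moment map, governs the
change of weight belongs to these works (see also \cite{KLZ,LRZ}), and we use it
too. Our shortcut is to apply it inside the limit $e=\lim U_p^{n!}$ that defines
the ordinary projector. In a few lines this gives, for Howard's own classes,
\begin{equation}\label{intro-limit}
\mom(\fX_m)=\lim_{n\to\infty}\Cor_{H_{mp^{n!}}/H_m}\Phi_{mp^{n!}} .
\end{equation}
The norms on the right obey a linear recurrence of order two, and solving it
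gives \eqref{stab}. Thus no second family of classes has to be built. We need no
cycles of level divisible by $p$, no auxiliary CM factor or Hecke character, no
sheaves of distributions, and no control theorem for cohomology in higher weight.

Our second aim is the reciprocity law \cite[Thms.~B and 5.3]{Cas}. Let $c$ be
prime to $Np$, and let $\fZ_{c,\infty}=(\ap^{-n}\fX_{cp^n})_n$ be Howard's
norm-compatible system.

\begin{thmB}[Theorem~\ref{thm:B}]
Suppose that $D>4$ and that $p=\pp\bar\pp$ splits in $K$. A Perrin-Riou big
logarithm at $\pp$ carries $\fZ_{c,\infty}$ to the two-variable anticyclotomic
$p$-adic $L$-function of $\f$.
\end{thmB}

In \cite{Cas} the big logarithm is obtained from Ochiai's exponential over a
$\Z_p^2$-extension, after inverting an element of $\I$. The law is then checked in
weight two by Coleman integration on stable models of modular curves, following
\cite{Cas13}. The proof in \cite{JLZ} deduces it from Theorem~A and the formula of
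\cite{BDP} for generalized Heegner cycles. We keep Castella's plan of testing in
weight two at very ramified characters, and the Gauss sum calculation of
\cite{CH}. But such a character only sees divisors of degree zero inside a single
residue disc, where integration is termwise. So Coleman integration is not needed.
For the big logarithm we use Coleman's map for $\mathbf G_m$, which requires no
denominators. Its use with unramified coefficients is known \cite[\S8.2]{KLZ}, as
is the passage from the anticyclotomic to the cyclotomic tower over
$\Q_p^{\rm ur}$ \cite{BSTX}; see also \cite{CS}.

We do not revisit the application of Theorem~B to CM elliptic curves
\cite[Thm.~C]{Cas}, or the formula relating the $p$-adic $L$-function to complex
$L$-values. Neither is used here.

\medskip
\noindent\emph{Notation.}
We write $\varepsilon$ for the $p$-adic cyclotomic character and $\sigma_\fa$ for
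the arithmetic Artin symbol of an ideal $\fa$. The basis $\zeta=(\zeta_n)$ of
$\Z_p(1)$ is the Weil pairing $\langle1,\tau\rangle$ on $\C/(\Z+\Z\tau)$ for
${\rm Im}\,\tau>0$, and ${\rm Im}\sqrt{-D}>0$. Scalars are extended from $\Z_p$ to
the coefficient rings of $f$ and $f_\nu$ without comment.

\section{Big Heegner points}

This section recalls the definitions from \cite[\S2]{How}.

\subsection{The big Galois representation}

Let $Y_s/\Q$ be the affine curve classifying triples $(E,C,P)$, with $C\subset E$
cyclic of order $N$ and $P$ a point of order $p^s$. We regard $P$ as an element of
$T_pE/p^s$. Let $J_s$ be the Jacobian of the compactification. Hecke operators act
covariantly: $T_\ell$ and $U_\ell$ sum the images of a triple under the
$\ell$-isogenies that are injective on the level structure, and $[a]$ multiplies
$P$ by $a\in\Z_p^\times$. Put $\Taord=\varprojlim_se\,T_pJ_s$. The domain $\I$ is a
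quotient of the Hecke algebra $\mathfrak h$ of this module, and by \eqref{res}
\[
\T=\Taord\otimes_{\mathfrak h}\I
\]
is free of rank two, with determinant $\varepsilon[\varepsilon]$
\cite[Prop.~2.1.2]{How}.

Let $\omega$ be the Teichm\"uller character, and $e_0$ the idempotent of
$\Z_p[[\Z_p^\times]]$ attached to $\omega^{2r_0-2}$. Define
$\Theta(a)=\omega(a)^{r_0-1}[(a/\omega(a))^{1/2}]$, and view it also as a Galois
character through $\varepsilon$. A dagger denotes the twist by $\Theta^{-1}$.

\subsection{Howard's classes}

For $m$ prime to $N$, let $E_m=\C/\cO_m$ and $\fn_m=E_m[\mathfrak N\cap\cO_m]$. The
Tate module $T_pE_m=\cO_m\otimes\Z_p$ has the basis
\[
v_m=1,\qquad w_m=m\sqrt{-D}/2,\qquad\text{with }\langle v_m,w_m\rangle=\zeta .
\]
If $s\geqslant1$ and $p^s\mid m$, put $P_{m,s}=(E_m,\fn_m,w_m\bmod p^s)\in Y_s$. This is
the point $h_{m/p^s,s}$ of \cite{How}, and it is rational over $H_m(\bmu_{p^s})$.
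In $(\Div(Y_s)\otimes\Z_p)^\dagger$ the element $e_0P_{m,s}$ is fixed by $G_{H_m}$, and
\begin{equation}\label{norm-points}
U_p(e_0P_{m,s})=\Cor_{H_{mp}/H_m}(e_0P_{mp,s}).
\end{equation}
These are facts of complex multiplication; see
\cite[Cor.~2.2.2 and proof of Lem.~2.2.4]{How}.

\begin{defn}
For $m$ prime to $N$, set $x_{m,s}=\Cor_{H_{mp^s}/H_m}(e_0P_{mp^s,s})$ and
\[
\widetilde\fX_m=\varprojlim_sU_p^{-s}\Kum(e\,x_{m,s})\in H^1(H_m,(\Taord)^\dagger),
\]
where $\Kum$ is the twisted Kummer map. (As $U_p$ has degree $p$, the projector $e$
sends divisor classes into the Jacobian.) The \emph{big Heegner point} $\fX_m$ is
the image of $\widetilde\fX_m$ in $H^1(H_m,\T^\dagger)$.
\end{defn}

By \eqref{norm-points}, the classes $\fZ_{c,n}=\ap^{-n}\fX_{cp^n}$ are compatible
under corestriction. Their limit is $\fZ_{c,\infty}$.

\section{Heegner cycles}

In this section and the next, $\nu$ and $r$ are as in the Introduction. We put
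$k=2r-2$ and $\beta=p^{2r-1}/\alpha$, so that $a_p(f_\nu)=\alpha+\beta$.

\subsection{Weighted divisors}

Let $\cS$ be the sheaf $\Sym^k(T_pE)(1-r)$ on $Y_0$, where $\Sym^k$ is the quotient
of the tensor power. More exactly, $\cS$ is the direct image of this lisse sheaf
from the moduli stack. Automorphism groups have order prime to $p$, so this direct
image is exact, and we may identify its stalks with coinvariants.

For a sheaf $\mathcal F$ of this kind on $Y=Y_s$, write
\[
\sH(Y,\mathcal F)=H^1(Y_{\overline\Q},\mathcal F(1)),\qquad
\Div(Y,\mathcal F)=\bigoplus_{y\in Y(\overline\Q)}\mathcal F_y .
\]
Since $Y$ is affine, $H^2$ vanishes. Hence $\sH(Y,-)$ is \emph{right exact}, and
residues give an exact sequence
\[
0\to\sH(Y,\mathcal F)\to\varinjlim_{Z\text{ finite}}\sH(Y\smallsetminus Z,\mathcal F)
\to\Div(Y,\mathcal F)\to0 .
\]
For a number field $H$, let
$\delta:\Div(Y,\mathcal F)^{G_H}\to H^1(H,\sH(Y,\mathcal F))$ be the connecting map;
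we use the same letter after twisting. The sequence is functorial for finite
correspondences equipped with maps of sheaves. A map of sheaves is determined on
stalks, so identities between such correspondences can be checked on weighted
points. The Hecke operators act on weighted points of $(Y_0,\cS)$ by
$(E,C,v)\mapsto\sum_\varphi(\varphi E,\varphi C,\varphi_*v)$, where
$\varphi_*=\Sym^k\varphi$.

The $f_\nu$-isotypic quotient of $\sH(Y_0,\cS)[1/p]$ is $V_{f_\nu}(r)$. We let
$T_{f_\nu}(r)$ be the image of $\sH(Y_0,\cS)$ in it; by \eqref{res}, all stable
lattices are homothetic to this one.

\begin{lem}\label{lem:kummer}
We have $\Kum(e\,x_{m,s})=e\,\delta(x_{m,s})$ in $H^1(H_m,e\sH(Y_s,\Z_p)^\dagger)$.
\end{lem}

\begin{proof}
A class modulo $p^j$ whose residue is a divisor $x$ of degree zero is represented
by a function with divisor $x-p^jQ$. Sending it to $[Q]$ maps the residue sequence
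to the Kummer sequence, compatibly with Galois and Hecke actions. (This fixes the
sign of the embedding $T_pJ_s\subset\sH(Y_s,\Z_p)$.) So $\Kum=\delta$ in degree
zero. Apply this to $(U_p-p)x_{m,s}$, and note that $U_p-p$ is invertible on the
image of $e$.
\end{proof}

\subsection{CM cycles}

Identify $(T_pE)^{\otimes2}(-1)$ with ${\rm End}(T_pE)$ by sending $a\otimes b$ to
$\langle\,\cdot\,,a\rangle b$. An isogeny $\varphi$ then acts by
$\theta\mapsto\varphi\theta\varphi^\vee$. Let $q_m\in\Sym^2(T_pE_m)(-1)$ be the
image of the endomorphism $m\sqrt{-D}$. This endomorphism sends $v_m$ to $2w_m$ and
$w_m$ to $-\frac12m^2Dv_m$, so
\begin{equation}\label{q}
q_m=\bigl(2w_m^2+\tfrac12m^2D\,v_m^2\bigr)\otimes\zeta^{-1}.
\end{equation}

\begin{defn}
Let $\Delta_m=(E_m,\fn_m,q_m^{r-1})\in\Div(Y_0,\cS)^{G_{H_m}}$, and let $\Phi_m$ be
the image of $\delta(\Delta_m)$ in $H^1(H_m,T_{f_\nu}(r))$.
\end{defn}

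This is the usual class. Indeed, the \'etale Abel--Jacobi image of a cycle in a
fibre of the Kuga--Sato variety is $\delta$ of its cycle class in that fibre
(\cite[\S II.2]{Nek}, \cite[\S3.1]{BDP}). The Heegner cycle is the projection of the
$(r-1)$-st power of the graph of $m\sqrt{-D}$, and its class is $q_m^{r-1}$.

\begin{lem}\label{lem:norm}
We have
\[
(\alpha+\beta)\Phi_m=u_m\Cor_{H_{mp}/H_m}\Phi_{mp}+
\begin{cases}
p^{k}\,\Phi_{m/p}&\text{if $p\mid m$,}\\
p^{r-1}\sum_{\mathbf N\qq=p}\sigma_\qq\Phi_m&\text{if $p\nmid m$.}
\end{cases}
\]
\end{lem}

\begin{proof}
The $p+1$ quotients of $(E_m,\fn_m)$ of degree $p$ are classically known. They are
the conjugates of $(E_{mp},\fn_{mp})$ over $H_m$, each taken $u_m$ times, together
with $(E_{m/p},\fn_{m/p})$ if $p\mid m$, and with the $(E_m,\fn_m)^{\sigma_\qq}$
otherwise. Each of these isogenies takes the endomorphism $m\sqrt{-D}$ to
$pm\sqrt{-D}$. So it takes $q_m$ to $1$, $p^2$ or $p$ times the tensor $q$ of its
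target, respectively. This computes $T_p\Delta_m$; now apply $\delta$.
\end{proof}

\section{Higher weight specializations}

\subsection{The limit formula}

The rule
\[
\mom_s(E,C,P)=\bigl(E,C,(2P^2\otimes\zeta^{-1})^{r-1}\bigr)
\]
is a correspondence from $(Y_s,\Z/p^s)$ to $(Y_0,\cS/p^s)$. It satisfies
$\mom_s\circ[a]=a^k\mom_s$. As $r\equiv r_0\pmod{p-1}$, it follows that
$\mom_s\circ\,e_0=\mom_s$ and $\mom_s\circ\,\Theta(a)=a^{r-1}\mom_s$. Thus $\mom_s$ is
Galois equivariant once its source is twisted by $\dagger$. The maps $\mom_s$ are
compatible, and in the limit they give
\[
\mom:\sH_\infty^\dagger\longrightarrow\sH(Y_0,\cS),\qquad
\sH_\infty=\varprojlim_s\sH(Y_s,\Z_p)\supset\Taord .
\]
Here is the precise form of \eqref{intro-limit}.

\begin{prop}\label{prop:limit}
In $H^1(H_m,\sH(Y_0,\cS))=\varprojlim_sH^1(H_m,\sH(Y_0,\cS/p^s))$ we have
\[
\mom(\widetilde\fX_m)=\lim_{n\to\infty}\Cor_{H_{mp^{n!}}/H_m}\delta(\Delta_{mp^{n!}}).
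\]
\end{prop}

\begin{proof}
Fix $s$. On the finite module $\sH(Y_s,\Z/p^s)$ we have $U_p^{-s}e=U_p^{n!-s}$ for
all large $n$. By Lemma~\ref{lem:kummer} and \eqref{norm-points}, the image of
$\widetilde\fX_m$ with these coefficients is therefore
\[
\delta(U_p^{n!-s}x_{m,s})=\Cor_{H_{mp^{n!}}/H_m}\delta(e_0P_{mp^{n!},s}).
\]
By \eqref{q}, $\mom_s(P_{mp^{n!},s})$ is the reduction of $\Delta_{mp^{n!}}$ modulo $p^s$.
\end{proof}

\subsection{The specialization map}

Let $\lambda:\sH_\infty^\dagger\to T_{f_\nu}(r)$ be $\mom$ followed by the projection.
We check that $\lambda$ identifies the fibre of $\T^\dagger$ at $\nu$ with the
representation attached to $f_\nu$. This is a standard part of Hida theory and does
not involve $K$, but a direct proof is short.

\begin{lem}\label{lem:spec}
The restriction of $\lambda$ to $(\Taord)^\dagger$ induces an injection
$\T^\dagger\otimes_{\I,\nu}\cO_\nu\to T_{f_\nu}(r)$, which is bijective if $r>1$.
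\end{lem}

\begin{proof}
Clearly $\mom$ commutes with the Hecke operators away from $p$. At $p$ we have
\[
T_p\circ\mom\circ\,U_p=\mom\circ\,U_p^2+p^{k+1}\mom .
\]
Indeed, after each of the $p$ isogenies $\varphi$ occurring in $U_p$, the only
isogeny allowed in $T_p$ but not in $U_p$ is $\varphi^\vee$, and
$\varphi^\vee\varphi$ multiplies weights by $p^k$. Hence
$\lambda(U_p-\alpha)(U_p-\beta)=0$. As $U_p-\beta$ is invertible on $e\sH_\infty$, we
get $\lambda U_p=\alpha\lambda$ there. So $\lambda$ factors through
$\T^\dagger\otimes_{\I,\nu}\cO_\nu$, which is free of rank two.

The cusps are rational over cyclotomic fields, so $G_\Q$ acts on
$e\sH_\infty/\Taord$ through an abelian quotient. On the other hand $V_{f_\nu}(r)$
and its reduction are odd and irreducible, hence absolutely irreducible. It
therefore suffices to show that $\lambda$ is nonzero on $e\sH_\infty$, and nonzero
modulo the maximal ideal if $r>1$. Note that $\sH_\infty\to\sH(Y_1,\Z_p)$ is onto,
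by right exactness.

Let $r>1$; we use Hida's contraction argument. A $p$-isogeny has rank one on
$E[p]$, so it maps $\cS/p$ into the subsheaf spanned by $k$-th powers. By right
exactness, the image of $T_p$ on $\sH(Y_0,\cS/p)$ lies in the image of $\mom_1$.
Since $a_p(f_\nu)$ is a unit, $\lambda$ is onto. Moreover
$T_p\circ\mom_1=\mom_1\circ\,U_p$, because the isogeny omitted from $U_p$ kills
$P$. Thus $\lambda e\equiv\lambda\pmod p$, as required.

Let $r=1$. Then $\mom$ is the trace along $\pi:Y_1\to Y_0$, and counting isogenies gives
\[
\pi_*(U_p-\beta)\pi^*=\tfrac{p-1}2\bigl(pT_p-(p+1)\beta\bigr).
\]
This acts on $V_{f_\nu}(1)$ by $\frac{p-1}2(p\alpha-\beta)$, which is not zero since
$\alpha$ and $\beta$ have the same complex absolute value. So
$\lambda(U_p-\beta)\neq0$. This map turns $U_p$ into $\alpha$, and hence factors
through $e$.
\end{proof}

\subsection{Proof of Theorem A}

Let $\iota_\nu$ be $1-\beta/\alpha$ times the map of Lemma~\ref{lem:spec}. This
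factor is a unit.

\begin{thm}\label{thm:A}
For every $m$ prime to $N$ we have $\iota_\nu(\nu(\fX_m))=\Phi_{m,\alpha}$ in
$H^1(H_m,T_{f_\nu}(r))$.
\end{thm}

\begin{proof}
Put $c_n=\Cor_{H_{mp^n}/H_m}\Phi_{mp^n}$. Lemma~\ref{lem:norm} gives
$c_{n+1}=(\alpha+\beta)c_n-\alpha\beta c_{n-1}$ for $n\geqslant2$. Since
$\alpha(\alpha-\beta)$ is a unit, there are classes $A$ and $B$ with
\[
c_n=\alpha^nA+\beta^{n-1}B\quad(n\geqslant1),\qquad\alpha(\alpha-\beta)A=c_2-\beta c_1 .
\]
Now $\alpha^{n!}\to1$ and $\beta^n\to0$, so Proposition~\ref{prop:limit} says that
$\lambda(\widetilde\fX_m)=A$. Using Lemma~\ref{lem:norm} for $mp$, we find
\[
\alpha^2\iota_\nu(\nu(\fX_m))=c_2-\beta c_1=\alpha c_1-p^k[H_{mp}:H_m]\,\Phi_m .
\]
The degree $[H_{mp}:H_m]$ is $p$ if $p\mid m$, and $\bigl(p-(\frac{-D}p)\bigr)/u_m$
otherwise. Substituting the value of $c_1$ from Lemma~\ref{lem:norm} turns the
right-hand side into $\alpha^2\Phi_{m,\alpha}$.
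\end{proof}

To recover the formulation of \cite{Cas}, let $p$ split in $K$. The generalized
Heegner cycle of conductor $m$ is the $k$-th power of the graph of the isogeny
$\varphi_m:E_1\to E_m$, $z\mapsto mz$, and its class is $\Sym^k\varphi_m$. One obtains
a class $\Phi_m^{\rm gen}$ with values in $T_{f_\nu}(r)$ by evaluating this on
$(v_+v_-\otimes\zeta^{-1})^{r-1}$, where $v_\pm\in T_pE_1$ are eigenvectors of
$\sqrt{-D}$ with eigenvalues $\pm\sqrt{-D}$ and $\langle v_+,v_-\rangle=\zeta$. Since
$q_1=2\sqrt{-D}\,v_+v_-\otimes\zeta^{-1}$ and $\varphi_{m*}q_1=q_m$, we have
$\Phi_m^{\rm gen}=(2\sqrt{-D})^{1-r}\Phi_m$. The Iwasawa class of
\cite[\S5.2]{CH} is
$\mathbf z_{f_\nu,c,\alpha}=(\alpha^{-n}\Phi^{\rm gen}_{cp^n,\alpha})_n$, with the
stabilization \eqref{stab}. Theorem~\ref{thm:A} now reads as follows.

\begin{cor}\label{cor:cas}
Let $p=\pp\bar\pp$ split in $K$, and fix $c$ prime to $Np$. Identify the fibre of
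$\T^\dagger$ at $\nu$ with its image under $(2c\sqrt{-D})^{1-r}\iota_\nu$. Then
$\nu(\fZ_{c,\infty})\cdot c^{r-1}=\mathbf z_{f_\nu,c,\alpha}$, and
\[
\nu(\fZ_{c,0})=\Bigl(1-\frac{p^{r-1}}{\alpha}\sigma_\pp\Bigr)
\Bigl(1-\frac{p^{r-1}}{\alpha}\sigma_{\bar\pp}\Bigr)\frac{\Phi_c}{u_c(2c\sqrt{-D})^{r-1}} .
\]
\end{cor}

\begin{rem}
An identification of the fibre with $T_{f_\nu}(r)$ is unique up to a unit, and it is
left implicit in \cite{Cas}. The indexing of the system $\fZ_{c,\infty}$ there
multiplies it by $\ap$, which is absorbed in the same unit. The Euler factor appears
in \cite[Thm.~6.5]{Cas} as $(1-p^{r-1}/\alpha)^2$. Over $H_c$ the Artin symbols
have to be retained; they disappear on corestricting to $K$.
\end{rem}

\section{$p$-adic Rankin $L$-series and the big logarithm}

From now on $D>4$, the prime $p=\pp\bar\pp$ splits with $\pp$ induced by
$\imath_p$, and $c$ is prime to $Np$. Sections 3 and 4 will not be used.

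Let $W=\widehat\Z_p^{\rm ur}$, $F=W[1/p]$ and $F_n=F(\zeta_n)$. Let $\Fr$ be the
arithmetic Frobenius of $W$, extended so as to fix $\zeta$. For a profinite
$\Z_p$-module $A$ we write $A_W=A\widehat\otimes_{\Z_p}W$, with $\Fr$ acting on the
second factor only. For $a\in\Z_p^\times$, let $\tau_a\in\Gal(F_\infty/F)$ send $\zeta$
to $\zeta^a$.

Put $\cG=\Gal(H_{cp^\infty}/K)$. By class field theory $H_{cp^n}F=F_n$, and
$a\mapsto\tau_a$ identifies $\Z_p^\times$ with $\Gal(H_{cp^\infty}/H_c)$. We let $\fa$
run over integral ideals prime to $cNp$ that represent ${\rm Pic}(\cO_c)$.

\subsection{CM points on the Igusa tower}

Let ${\rm Ig}_s$ be the smooth curve over $\Z_p$ classifying triples
$(E,C,i:\bmu_{p^s}\hookrightarrow E)$. Setting $P=i(\zeta_s)$ identifies its generic
fibre with the twist of $Y_s$ by $[\varepsilon]^{-1}$. So the analogue of $\T$ for the
curves ${\rm Ig}_s$ is $\T\otimes\Theta^{-2}$.

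We use the following facts from \cite{Katz}. At a point of
$\varprojlim_s{\rm Ig}_s(\overline{\mathbf F}_p)$, the completed local ring over $W$ of
each ${\rm Ig}_s$ is $W[[t-1]]$. Here $t$ is the Serre--Tate coordinate; it is
compatible with Galois actions, and $t=1$ is the canonical lift. Division by
$i(\bmu_p)$ lifts Frobenius and sends $t$ to $t^p$. An isogeny of degree $d$ prime to
$Np$, with the induced level structure, sends $t$ to $t^{1/d}$. Finally, the
differential $g\,dq/q$ of a form $g$ of weight two restricts to $g(t)\,dt/t$, where
$g(t)$ is the expansion of $g$ as a $p$-adic modular form.

Let $1_\pp\in K\otimes\Q_p$ be the idempotent of $K_\pp$. Define
$i_n:\bmu_{p^\infty}\hookrightarrow E_{cp^n}$ by $i_n(\zeta)=cp^n\sqrt{-D}\,1_\pp$. This
vector generates the Tate module of the formal group, and it is congruent to
$w_{cp^n}$ modulo $p^n$. Let $Q_{\fa,n}$ be the quotient of
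$(E_{cp^n},\fn_{cp^n},i_n)$ by its $(\fa\cap\cO_{cp^n})$-torsion. By the main theorem
of complex multiplication,
\begin{equation}\label{CM}
\text{the image of $Q_{\fa,n}$ in $Y_s$ is $P_{cp^n,s}^{\sigma_\fa}$ for $n\geqslant s$.}
\end{equation}
Division by $i(\bmu_p)$ sends $Q_{\fa,n+1}$ to $Q_{\fa,n}$. The point $Q_{\fa,0}$ is a
canonical lift, while $Q_{\fa,1}$ is not, its endomorphism ring being nonmaximal at
$p$. Hence there is $b\in\Z_p^\times$ such that
\[
t(Q_{\fa,n})=\zeta_n^{\,b/\mathbf N\fa}\qquad\text{for all $\fa$ and $n$.}
\]
On the residue disc $\mathcal D_{\fa,n}$ of $Q_{\fa,n}$ we use the coordinate
$z=t^{\mathbf N\fa/b}$. The conjugates $\tau_aQ_{\fa,n}$ all lie in this disc, at the
points $z=\zeta_n^a$.

\subsection{The two-variable $p$-adic $L$-function}

The family $\f$ is an $\I$-valued function on the formal Igusa tower over $\Z_p$
\cite[Thm.~3.2.16]{Hida}. Let $\mu_\fa$ be the $\I_W$-valued measure on $\Z_p$ whose
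Amice transform is the expansion of $\f$ on $\mathcal D_{\fa,0}$. The disc
$\mathcal D_{\fa,n}$ is the conjugate of $\mathcal D_{\fa,0}$ by $\Fr^{-n}$, so
\begin{equation}\label{expansion}
\f|_{\mathcal D_{\fa,n}}=\int_{\Z_p}z^x\,d(\Fr^{-n}\mu_\fa)(x)\qquad(n\geqslant0).
\end{equation}

\begin{defn}\label{def:L}
Put $\kappa(x)=x\Theta(x)$. The \emph{$p$-adic $L$-function}
$\mathscr L_\pp(\f)\in\I_W[[\cG]]$ is the measure
\[
\phi\longmapsto\sum_\fa\kappa(\mathbf N\fa)^{-1}
\int_{\Z_p^\times}\phi(\sigma_\fa^{-1}\tau_x)\,\kappa(x)^{-1}\,d\mu_\fa(x).
\]
\end{defn}

This is the construction of \cite{Bra,CH,Cas}, before any twist; see
Remark~\ref{rem:twist}.

\subsection{Coleman's map}

The next lemma will be used twice. We write
$\mathfrak g(\chi)=\sum_a\chi(a)\zeta_n^a$, where $a$ runs over $(\Z/p^n)^\times$.

\begin{lem}\label{lem:gauss}
Let $\mu$ be a $W$-valued measure on $\Z_p$, and let $G\in F[[z-1]]$ satisfy
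$zG'(z)=\int z^xd\mu(x)$. If $\chi$ has conductor $p^n>1$, then
\[
\sum_a\chi^{-1}(a)G(\zeta_n^a)=\mathfrak g(\chi^{-1})\int_{\Z_p^\times}\chi(x)x^{-1}d\mu(x).
\]
\end{lem}

\begin{proof}
The series $G$ converges on the open unit disc. Write $G=G_0+G_1$ with
$G_0=\int_{\Z_p^\times}z^xx^{-1}d\mu$. The contribution of $G_0$ is the right-hand side.
Next, $zG_1'=\int_{p\Z_p}z^xd\mu$ is invariant under $z\mapsto\eta z$ for $\eta^p=1$.
So $G_1(\eta z)-G_1(z)$ is a constant. It is additive in $\eta$, hence zero. Thus
$G_1(\zeta_n^a)$ depends only on $a$ modulo $p^{n-1}$, and $G_1$ contributes nothing.
\end{proof}

By Kummer theory, a class $y\in H^1_{\rm Iw}(F_\infty,\Z_p(1))$ has a valuation in
$\Z_p$. If this is zero, then $y$ is a norm-compatible system of principal units
$y_n\in F_n$. Coleman \cite[Thm.~A]{Col} shows that there is a unique
$g\in W[[z-1]]^\times$ with $(\Fr^{-n}g)(\zeta_n)=y_n$ for all $n\geqslant1$. Writing
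$zg'/g=\int z^xd\mu$, we set
\[
\Col(y)=x^{-1}\mu|_{\Z_p^\times}.
\]
This map is $\Z_p$-linear and turns $\tau_a$ into push-forward by $x\mapsto ax$.

Now let $M$ be a profinite torsion-free $\Z_p$-module with trivial $G_F$-action, and
$M^*$ its continuous $\Z_p$-dual. As $M$ is a product of copies of $\Z_p$, we have
$M={\rm Hom}(M^*,\Z_p)$ and $M_W={\rm Hom}(M^*,W)$. Applying each $l\in M^*$, we see
that a class $y\in H^1_{\rm Iw}(F_\infty,M(1))$ has a valuation in $M$. If it is zero,
the rule $l\mapsto\Col(l_*y)$ defines an $M_W$-valued measure $\Col(y)$, functorially
in $M$.

\subsection{The big logarithm}

As a $G_{\Q_p}$-module, $\T$ has a free submodule $\fil^+\T$ of rank one with free
unramified quotient $\fil^-\T$, on which arithmetic Frobenius acts by $\ap$. The
localization $\res_\pp\fZ_{c,\infty}$ comes from a unique class in
\[
\mathbf H_\pp=\varprojlim_n\bigoplus_{v\mid\pp}H^1(H_{cp^n,v},\fil^+\T^\dagger),
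\]
which we denote in the same way. For these facts see
\cite[Prop.~2.4.1, Lem.~2.4.4 and proof of Prop.~2.4.5]{How}. The formula for
$\det\T$ shows that
\[
\fil^+\T\otimes\Theta^{-2}=M(1),\qquad\fil^+\T^\dagger=M(1)\otimes\Theta,
\]
where $M\simeq\I$ is unramified with Frobenius $\ap^{-1}$.

Call an arithmetic prime $\nu$ \emph{wild} if it has weight two and its nebentypus
has conductor $p^s$ with $s\geqslant2$. Then $\nu\circ\Theta$ factors through
$(\Z/p^s)^\times$, and $\nu(\ap)$ has complex absolute value $\sqrt p$. Write
$M_\nu=M\otimes_{\I,\nu}\cO_\nu[1/p]$ and $\omega_\nu=\f_\nu\,dq/q$, a differential on
${\rm Ig}_s$.

The big logarithm is normalized by Ohta's Eichler--Shimura isomorphism
(\cite{Ohta}, \cite[Prop.~10.1.1(1)]{KLZ}). It provides a $G_{\Q_p}$-invariant basis
$\omega^\vee$ of $M_W$ over $\I_W$ whose image in
$\mathbf D_{\rm dR}(M_\nu)=\mathbf D_{\rm dR}(M_\nu(1))$ pairs to $1$ with $\omega_\nu$
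for every wild $\nu$. Invariance means that
\begin{equation}\label{frob}
\Fr(\omega^\vee)=\ap\,\omega^\vee .
\end{equation}

Given $y\in\mathbf H_\pp$, restrict its component at $\imath_p$ to the fields $F_n$.
Since $\Theta$ factors through $\Gal(F_\infty/F)$, untwisting gives a class
$y^\natural\in H^1_{\rm Iw}(F_\infty,M(1))$, and
$(\tau_ay)^\natural=\Theta(a)\tau_ay^\natural$.

The class $y^\natural$ has valuation zero. To see this, choose $\rho\in G_{\Q_p}$ that
fixes $H_{cp^\infty}$ and induces $\Fr^d$ on $W$ for some integer $d>0$. It fixes $y$
and multiplies the valuation by $\ap^{-d}\Theta(\rho)$. This element of the domain
$\I$ is not $1$, as one sees at any wild prime.

\begin{defn}\label{def:Log}
The \emph{big logarithm} $\Log:\mathbf H_\pp\to\I_W[[\cG]]$ is given by
\[
\Log(y)(\phi)\cdot\omega^\vee=\sum_\fa\int_{\Z_p^\times}
\phi(\sigma_\fa^{-1}\tau_x)\,\Theta(x)^{-1}\,d\Col\bigl((\sigma_\fa y)^\natural\bigr)(x).
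\]
\end{defn}

Each summand is unchanged if $\sigma_\fa$ is replaced by $\tau_a\sigma_\fa$. Hence
$\Log$ is $\I[[\cG]]$-linear. For $\nu$ wild and $\chi$ of conductor $p^n>1$,
Lemma~\ref{lem:gauss} with $G=\log(\Fr^{-n}g)$ gives, in $M_\nu\otimes_{\Q_p}F_n$,
\begin{equation}\label{interp}
\nu\Bigl(\int\chi\,d\Col(y^\natural)\Bigr)=\mathfrak g(\chi^{-1})^{-1}
\Fr^n\sum_a\chi^{-1}(a)\log\bigl(\tau_a\nu(y^\natural_n)\bigr).
\end{equation}
The logarithm of units is the Bloch--Kato logarithm for $M_\nu(1)$, so
\eqref{interp} is the interpolation formula of Perrin-Riou's regulator; compare
\cite[Thm.~4.15]{LZ}.

These values determine $\Col$, and hence $\Log$, even if we require $n\geqslant s$.
Indeed, a bounded measure that kills all characters of large conductor is zero, by
Weierstrass preparation. And the wild primes give infinitely many height one primes
of $\I$, so they separate the elements of $M$, and therefore those of $M_W$.

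\section{Explicit reciprocity law}

\begin{thm}\label{thm:B}
In $\I_W[[\cG]]$ we have $\Log(\res_\pp\fZ_{c,\infty})=b\cdot\mathscr L_\pp(\f)$.
\end{thm}

By Definitions~\ref{def:L} and \ref{def:Log}, this follows by summing the next
identity over $\fa$.

\begin{prop}
Let $y=(\sigma_\fa\res_\pp\fZ_{c,\infty})^\natural$. Then
\[
\Col(y)=b\,\kappa(\mathbf N\fa)^{-1}\cdot x^{-1}\mu_\fa|_{\Z_p^\times}\cdot\omega^\vee .
\]
\end{prop}

\begin{proof}
It suffices to compare the two sides at a wild prime $\nu$ of conductor $p^s$ and a
character $\chi$ of conductor $p^n$, with $n\geqslant s$. Put $Q=Q_{\fa,n}$ and
$\gamma=\nu(\ap^{-n}\Theta(\mathbf N\fa)^{-1})$. Let $L$ be the completion of
$H_{cp^n}(\bmu_{p^n})$ at $\imath_p$. Then $LF=F_n$, and $\nu\circ\Theta$ is trivial
on $G_L$.

By \eqref{norm-points}, the component of $\widetilde\fX_{cp^n}$ at level $s$ is
$\Kum(ee_0P_{cp^n,s})$. So by \eqref{CM}, the class $(\tau_a-1)\nu(y_n)$ comes from a
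class in $H^1(L,M_\nu(1))$ that lifts $\gamma$ times the Kummer class of the divisor
$\tau_aQ-Q$ on ${\rm Ig}_s$. This lift is unique, because $\nu(\ap)$ is not a root of
unity. On an abelian variety and on $\mathbf G_m$, the Bloch--Kato logarithm of a
Kummer class is the usual logarithm \cite[Ex.~3.10.1]{BK}. The defining property of
$\omega^\vee$ therefore gives
\begin{equation}\label{log}
\log\bigl((\tau_a-1)\nu(y_n)\bigr)=\gamma\cdot\log_{\omega_\nu}(\tau_aQ-Q)\cdot\nu(\omega^\vee).
\end{equation}

Let $Q_0\in{\rm Ig}_s(W)$ be the point $z=1$ of $\mathcal D_{\fa,n}$. Since ${\rm Ig}_s$
is smooth, the Abel--Jacobi map based at $Q_0$ extends over $W$ to the N\'eron model
of the Jacobian. It sends $\mathcal D_{\fa,n}$ into the formal group, where
$\log_{\omega_\nu}$ is a convergent power series. Hence
$\log_{\omega_\nu}(\,\cdot\,-Q_0)$ is given on the whole disc by one power series
$G(z)$, with $dG=\omega_\nu$. Thus
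$\log_{\omega_\nu}(\tau_aQ-Q)=G(\zeta_n^a)-G(\zeta_n)$. From \eqref{expansion} and
$dt/t=(b/\mathbf N\fa)\,dz/z$ we get
\[
zG'(z)=\frac b{\mathbf N\fa}\int_{\Z_p}z^x\,d\nu(\Fr^{-n}\mu_\fa)(x).
\]

Multiply \eqref{log} by $\chi^{-1}(a)$ and sum over $a$. The terms independent of $a$
drop out, and Lemma~\ref{lem:gauss} yields
\[
\sum_a\chi^{-1}(a)\log\bigl(\tau_a\nu(y_n)\bigr)
=\mathfrak g(\chi^{-1})\,\frac{\gamma b}{\mathbf N\fa}\,
\Fr^{-n}\Bigl(\int_{\Z_p^\times}\chi(x)x^{-1}d\nu(\mu_\fa)\Bigr)\cdot\nu(\omega^\vee).
\]
Now apply $\Fr^n$ and use \eqref{interp}. By \eqref{frob}, the factor
$\nu(\ap)^{-n}$ in $\gamma$ cancels, and the required equality remains.
\end{proof}

\begin{rem}\label{rem:twist}
The statement of \cite[Thm.~5.3]{Cas} is obtained by the following changes of
notation.

First, one twists by a character $\boldsymbol\xi$ of $\cG$ with
$\boldsymbol\xi(\tau_x)=\kappa(x)$. Replacing $\phi$ by $\boldsymbol\xi\phi$ in
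Definition~\ref{def:L} gives
\[
\sum_\fa\boldsymbol\xi(\sigma_\fa^{-1})\,\Theta(\mathbf N\fa)^{-1}\,\mathbf N\fa^{-1}
\int_{\Z_p^\times}\phi(\sigma_\fa^{-1}\tau_x)\,d\mu_\fa(x).
\]
This is the formula defining $\mathscr L_{\pp,\boldsymbol\xi}(\f)$ in \cite{Cas}.
Indeed $q\frac d{dq}=t\frac d{dt}$, so restricting $\mu_\fa$ to $\Z_p^\times$ amounts to
$p$-depleting $\f$.

Second, \cite{Cas} uses fixed unit multiples of our $i_n$ and $b$. Such a change
dilates and rescales all the $\mu_\fa$ in the same way. It multiplies
$\mathscr L_\pp(\f)$ by some $\tau_a$ and a unit of $\I$, and we absorb these, with $b$,
in the normalization of $\Log$.

Finally, one descends to the anticyclotomic $\Z_p$-extension $K_\infty/K$, with group
$\Gamma=\cG/\Delta$. For a class $y$ over $K_\infty$, the twisted $\Log$ of its
restriction to $H_{cp^\infty}$ is a $\Delta$-invariant measure. It is therefore the
$\Delta$-norm of a unique measure on $\Gamma$, which is the big logarithm of $y$. When
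$y$ is the corestriction of the twist of $\res_\pp\fZ_{c,\infty}$, Theorem~\ref{thm:B}
shows that this measure is the image of $\mathscr L_{\pp,\boldsymbol\xi}(\f)$ in
$\I_W[[\Gamma]]$.
\end{rem}

\end{document}
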